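\documentclass[12pt, letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Linear Stability of the RVM with a Toroidal Field]{Linear Stability Analysis of the Relativistic Vlasov-Maxwell System with a Toroidal Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study axisymmetric perturbations of a collisionless plasma in a solid torus with a perfectly conducting, specularly reflecting wall. The known sharp stability criteria require the equilibrium to have no toroidal magnetic field. We remove this restriction for a generic $C^1$ wall. For every strength of the toroidal field, and every equilibrium with given energy-decreasing profiles, the number of growing modes equals the number of negative eigenvalues of a scalar self-adjoint operator. Along a nondegenerate branch of equilibria, the equality holds on an open dense set of walls. We also give equilibria, in an arbitrary torus, which no toroidal field stabilizes.
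\end{abstract}

\maketitle

\section{Introduction}

A tokamak holds a hot plasma in a solid torus by means of a strong magnetic field, most of which points in the toroidal direction and is produced by external coils. At high temperature collisions are rare, and the natural model is the relativistic Vlasov-Maxwell system (RVM). One would like to decide, from a given equilibrium, whether small disturbances can grow exponentially.

For equilibria that decrease with the particle energy, Lin and Strauss \cite{LS1}, \cite{LS2} reduced this question, in the absence of boundaries, to the sign of a self-adjoint operator $\cL^0$. They also counted the growing modes by its negative eigenvalues. Lin \cite{L} recovered these results from a separable Hamiltonian structure. Nguyen and Strauss \cite{NS2}, \cite{NS1} proved the criterion $\cL^0\ge0$ in a disk and in a round solid torus, and Zhang \cite[Theorem 3.1]{Z} extended it to general $C^1$ axisymmetric domains.

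All of these axisymmetric results assume that the toroidal field $B^0_\varphi$ vanishes. Under that assumption, reversing the poloidal velocity reverses time, and the proofs of instability rest on this symmetry. Recently Holmer and Zhang \cite{HZ} gave a Hamiltonian formulation of the nonrelativistic problem which allows $B^0_\varphi\neq0$, and expressed the Morse index of the energy through a spatial operator. They showed that the splitting by velocity parity fails as soon as $B^0_\varphi\neq0$. The general index theory of Lin and Zeng \cite{LZ} then gives an upper bound for the number of growing modes, and its parity in nondegenerate cases. It does not decide stability when the index is positive and even.

The difficulty is gyroscopic stabilization. The toroidal field does no work, so it could turn two growing modes into an undamped oscillation of negative energy. One expects resonant particles to destroy such an oscillation. In other Hamiltonian problems this follows from a Fermi golden rule hypothesis \cite{CPV}. Here the corresponding hypothesis concerns the long-time behavior of a magnetic billiard, about which very little is known.

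We prove that for a generic $C^1$ wall gyroscopic stabilization never occurs (Theorem \ref{main}). One wall serves all toroidal fields and all equilibria with the given profiles. No smallness, nondegeneracy, or hypothesis on the particle orbits is needed, and we obtain the exact number of growing modes. Along a nondegenerate branch of equilibria the conclusion holds on an open dense set of walls, and hence on a dense set of analytic ones (Theorem \ref{smooth}). We do not settle the question for every individual wall. Theorem \ref{every} records what we can say in that generality.

The idea is to cut fine grooves of small slope into the wall, at widely separated scales on different arcs. In the limit the particles are reflected at random. An undamped mode that survives this limit must have a trivial integral along every chord of the cross-section, and the fast particles then show that its toroidal electric field vanishes. Random reflection as a limit of specular reflection on rough surfaces goes back to \cite{F}, \cite{Pl}, \cite{ABS}, and Baire category arguments for billiards appear in \cite{KMS}. The separation of scales is what lets us pass to the limit through many collisions, for fields that may depend on the grooves in an arbitrary way.

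With $\la v\ra=\sqrt{1+|v|^2}$ and $\hat v=v/\la v\ra$, the system for the ion and electron densities $f^\pm(t,x,v)$ on $\Omega\times\R^3$ is
\begin{equation}
\begin{gathered}
\partial_tf^\pm+\hat v\cdot\nabla_xf^\pm\pm(\bE+\hat v\times\bB)\cdot\nabla_vf^\pm=0,\\
\partial_t\bE=\nabla\times\bB-\mathbf j,\quad \partial_t\bB=-\nabla\times\bE,\quad \nabla\cdot\bE=\rho,\quad\nabla\cdot\bB=0,
\end{gathered}
\end{equation}
where $(\rho,\mathbf j)=\int(1,\hat v)(f^+-f^-)\,dv$. On $\partial\Omega$, with outward normal $e_n$, we require
\begin{equation}\label{bc}
f^\pm(t,x,v)=f^\pm(t,x,v-2(v\cdot e_n)e_n),\qquad\bE\times e_n=0,\qquad\bB\cdot e_n=0.
\end{equation}

Sections 2 and 3 set up the problem and state the results. Section 4 describes the reflection laws that we use. Section 5 bounds the number of growing modes from above, and Section 6 identifies the obstruction to equality. Sections 7 and 8 remove this obstruction for a generic wall. Section 9 treats smooth walls, and Section 10 contains an example. The facts about particle trajectories are proved in Appendix A.

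\section{Coordinates and Symmetry}

We use cylindrical coordinates $(r,\varphi,z)$. Throughout, $\Omega$ is a bounded $C^1$ domain with connected boundary, invariant under rotation about the $z$-axis, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Function spaces are complex and consist of axisymmetric functions or vector fields. We split a vector into its toroidal and poloidal parts, $\bA=A_\varphi e_\varphi+\tilde\bA$.

A \emph{wall} is a $C^1$ embedding $c$ of the circle into the half-plane $\{(r,z):r>0\}$. It bounds a cross-section $S$, which generates a solid torus $\Omega_c$. The set $\mathcal W$ of walls is open in $C^1(\R/\mathbb Z;\R^2)$, so it is a Baire space.

Let $\mathcal Y=H_0(\operatorname{curl};\Omega)$. This is the closure of $C_c^\infty(\Omega)$ in the graph norm of the curl, and also the space of $L^2$ fields whose extension by zero has curl in $L^2(\R^3)$. On $\mathcal Y$ the curl has closed range and kernel $\nabla H^1_0(\Omega)$; see \cite{ABDG}. The two parts of $\bA\in\mathcal Y$ are its odd and even parts under reflection in a plane through the axis, so both belong to $\mathcal Y$. The toroidal part is divergence free. Hence $A_\varphi$ belongs to
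$$\mathcal X=\{a: ae_\varphi\in H^1_0(\Omega)\},$$
and
\begin{equation}\label{curl}
\|\nabla\times\bA\|^2=\int_\Omega\Big(|\nabla A_\varphi|^2+\frac{|A_\varphi|^2}{r^2}\Big)dx+\|\nabla\times\tilde\bA\|^2.
\end{equation}

\section{Equilibrium, Linearization and Main Result}

The equilibria have densities $\mu^\pm(e^\pm,p^\pm)$, where
$$e^\pm=\la v\ra\pm\phi^0,\qquad p^\pm=r(v_\varphi\pm A^0_\varphi).$$
As in \cite{NS1}, the profiles $\mu^\pm\ge0$ are $C^1$ and satisfy, for some $\gamma>3$,
\begin{equation}\label{decay}
\mu^\pm_e<0,\qquad \mu^\pm+|\mu^\pm_e|+|\mu^\pm_p|\le\frac{C_\mu}{1+|e|^\gamma}
\end{equation}
on each half-plane $\{e\ge e_0\}$, with $C_\mu$ depending on $e_0$. The potentials $U=(\phi^0,A^0_\varphi e_\varphi)\in C(\bar\Omega)$ solve
\begin{equation}\label{steady}
-\Delta U=\int_{\R^3}(1,\hat v)\big(\mu^+(e^+,p^+)-\mu^-(e^-,p^-)\big)dv,\qquad U|_{\partial\Omega}=0.
\end{equation}
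Condition \eqref{bc} makes $\phi^0$ and $rA^0_\varphi$ constant on the wall, and we have absorbed these constants into the arguments of $\mu^\pm$. Since the steady current is toroidal, Amp\`ere's law says that $rB^0_\varphi$ is a constant $\beta$. Thus
\begin{equation}
\bE^0=-\nabla\phi^0,\qquad\bB^0=\nabla\times(A^0_\varphi e_\varphi)+\frac\beta re_\varphi.
\end{equation}
In a torus $\beta\in\R$ is arbitrary. If $\bar\Omega$ meets the axis we take $\beta=0$.

For all large $N$ we have, with $\sigma=1/N$,
\begin{equation}\label{reg}
|U|+d|\nabla U|+d^2|\nabla^2U|\le Nd^\sigma,\qquad\|\Delta U\|_{C^\sigma(\bar\Omega)}+|\beta|\le N.
\end{equation}
Indeed, $\Delta U$ is bounded, so the exterior cone condition gives $U\in C^{\sigma_0}(\bar\Omega)$ for some $\sigma_0>0$. If $x$ moves by $\delta\le1$, the integrand in \eqref{steady} changes by at most $C\la v\ra^{-\gamma}\min(1,\la v\ra\delta^{\sigma_0})$. Since $\gamma>3$, $\Delta U$ is H\"older continuous. The interior Schauder estimates \cite{GT} now give \eqref{reg}.

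By Lemma \ref{flow} below, the equations
\begin{equation}\label{ode}
\dot x=\hat v,\qquad\dot v=F(x,v):=\pm(\bE^0+\hat v\times\bB^0),
\end{equation}
with specular reflection, define measure-preserving flows $\Phi^\pm_t$. They conserve $e^\pm$ and $p^\pm$ for every $\beta$. So $g\mapsto g\circ\Phi^\pm_t$ is a unitary group on $\mathcal H^\pm=L^2_{|\mu^\pm_e|}(\Omega\times\R^3)$. Its skew-adjoint generator $D^\pm$ is the operator $\hat v\cdot\nabla_x+F\cdot\nabla_v$ with the specular condition. Put $\mathcal H=\mathcal H^+\oplus\mathcal H^-$ and $D=D^+\oplus D^-$, and let $\cP=\cP^+\oplus\cP^-$ be the orthogonal projection onto $\ker D$. Define
$$T\bA=(\hat v\cdot\bA,\hat v\cdot\bA),\qquad\Lambda(x)=\sum_\pm\int_{\R^3}r\hat v_\varphi\mu^\pm_p\,dv.$$
Then $T:L^2\to\mathcal H$ and $\Lambda$ are bounded. A scalar $\phi(x)$ also denotes $(\phi,\phi)\in\mathcal H$. We have $D\phi=T\nabla\phi$ for $\phi\in H^1_0$.

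For a perturbation proportional to $e^{\lambda t}$ with $\lambda\ne0$, Faraday's law gives $\bB=\nabla\times\bA$ with $\bA=-\bE/\lambda\in\mathcal Y$. Put $a=A_\varphi$. Then $r(\bE+\hat v\times\bB)_\varphi=-(\partial_t+\hat v\cdot\nabla_x)(ra)$. Following \cite{LS1}, we write the perturbed densities as $\pm(r\mu^\pm_pa+|\mu^\pm_e|g^\pm)$. The linearized system becomes $\partial_tu=Gu$ for $u=(g,\bE,\bB)\in\X=\mathcal H\times L^2\times L^2$, where
\begin{equation}\label{G}
\begin{split}
Gu&=Ju-(0,\Lambda ae_\varphi,0),\\
Ju&=(-Dg+T\bE,\ \nabla\times\bB-T^*g,\ -\nabla\times\bE).
\end{split}
\end{equation}
Both operators have domain $\operatorname{dom}D\times\mathcal Y\times H(\operatorname{curl})$. For general $u\in\X$, we define $a=a(u)\in\mathcal X$ by requiring $\nabla\times(ae_\varphi)$ to be the orthogonal projection of $\bB$ onto the fields of this form. The map $a:\X\to L^2$ is compact. Since $J$ is skew-adjoint, the spectrum of $G$ in $\{\operatorname{Re}\lambda>0\}$ consists of isolated eigenvalues of finite multiplicity. Their eigenvectors are the \emph{growing modes}; they satisfy Gauss's law by \eqref{constraint} below. Let $n_u$ be the sum of their algebraic multiplicities. The equilibrium is \emph{spectrally stable} if $n_u=0$.

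For $\bA\in\mathcal Y$ set
\begin{equation}\label{M}
\begin{split}
\mathcal N(\bA)&=\|T\bA\|^2_{\mathcal H}-\min_{\phi\in H^1_0}\big\{\|(1-\cP)(T\bA-\phi)\|^2_{\mathcal H}+\|\nabla\phi\|^2\big\},\\
\mathcal M(\bA)&=\|\nabla\times\bA\|^2-\int_\Omega\Lambda|A_\varphi|^2dx+\mathcal N(\bA),
\end{split}
\end{equation}
and define $\cL^0$ by the quadratic form
\begin{equation}\label{L0}
\la\cL^0a,a\ra=\inf\{\mathcal M(\bA):\bA\in\mathcal Y,\ A_\varphi=a\},\qquad a\in\mathcal X.
\end{equation}
Since $0\le\mathcal N(\bA)\le\|T\bA\|^2$, \eqref{curl} shows that $\cL^0$ is the Dirichlet operator $-\Delta+r^{-2}$ plus a bounded self-adjoint operator. It therefore has a finite number $\kappa$ of negative eigenvalues. Equivalently, $\kappa$ is the largest dimension of a subspace on which $\mathcal M<0$.

If $\beta=0$, then $\cP$ preserves parity in $\tilde v$, and the infimum is attained at $\tilde\bA=0$. Expanding the minimum in \eqref{M} then gives the form of the operator $\mathcal A^0_2-\mathcal B^0(\mathcal A^0_1)^{-1}(\mathcal B^0)^*$ of \cite{NS1}, \cite{Z}.

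\begin{theorem}\label{main}
Let $\mu^\pm$ satisfy \eqref{decay}. There is a dense $G_\delta$ set $\mathcal G\subset\mathcal W$ such that, for every $c\in\mathcal G$, every $\beta\in\R$ and every solution of \eqref{steady} in $\Omega_c$,
$$n_u=\kappa.$$
In particular, the equilibrium is spectrally stable if and only if $\cL^0\ge0$.

Moreover, given any continuous function $m>0$ on $[1,\infty)$, a single set $\mathcal G$ serves all profiles for which
\begin{equation}\label{floor}
|\mu^+_e(e,p)|\ge m(e)\quad\text{whenever $|p|\le e$ and $e$ is sufficiently large.}
\end{equation}
\end{theorem}

Every profile satisfies \eqref{floor} for some $m$. The choice $m(e)=\exp(-\exp e)$ covers power-law, exponential and Gaussian tails at once.

Call a solution of \eqref{steady} \emph{nondegenerate} if the linearization of \eqref{steady} in $(\phi^0,A^0_\varphi)$ has only the zero solution. Potentials are extended by zero outside their domains.

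\begin{theorem}\label{smooth}
Fix $\mu^\pm$ and $\beta$. Let $c_0\in\mathcal W$ be arbitrary, and let $U_{c_0}$ be a nondegenerate solution of \eqref{steady} in $\Omega_{c_0}$. It extends to a family of solutions $U_c$, continuous in the uniform norm, for $c$ in a neighborhood $\mathcal O$ of $c_0$. On an open dense subset of $\mathcal O$,
$$n_u(c)=\kappa(c)\ge\kappa(c_0).$$
\end{theorem}

Thus in any torus, a nondegenerate equilibrium with $\cL^0\not\ge0$ is a limit of unstable equilibria with analytic walls.

\begin{theorem}\label{every}
In every domain $\Omega$ as in Section 2, and for every equilibrium:

(i) $n_u\le\kappa$. In particular, $\cL^0\ge0$ implies spectral stability.

(ii) If $\ker\cL^0=\{0\}$, then $\kappa-n_u$ is even. If in addition $\kappa$ is odd, there is a growing mode with real $\lambda$.

(iii) Suppose that $\beta=0$, or else that $\phi^0=0$ and $\mu^-(e,p)=\mu^+(e,-p)$. Then $n_u=\kappa$, and every growing mode has real $\lambda$.
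\end{theorem}

Theorem \ref{every} follows the known Hamiltonian arguments of \cite{L}, \cite{LZ}, \cite{HZ}. We prove it because the same constructions are needed for Theorem \ref{main}.

\textit{Remark.} For $\beta\ne0$ and outside case (iii), we do not know whether $n_u=\kappa$ always holds for a prescribed wall, such as the round torus. Nor do we claim that the growth rates are real.

\section{Boundary Conditions}

Although the theorems concern specular reflection, the proof uses other laws. Let
$$\Sigma_\pm=\{(x,v)\in\partial\Omega\times\R^3:\pm v\cdot e_n>0\},\qquad d\nu=|\hat v\cdot e_n|\,dS_x\,dv.$$
A \emph{reflection law} consists of a probability space $(\Xi,d\xi)$ and an invertible measure-preserving map $\Sigma_+\times\Xi\to\Sigma_-\times\Xi$, defined almost everywhere, which preserves $x$, $|v|$ and $v_\varphi$. The variable $\xi$ is constant between collisions. For the specular law, $\Xi$ is a point. We write $y=(x,v)$, and $y_t$ for the trajectory starting at $y$.

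Near a $C^1$ wall the force may be unbounded. By \eqref{reg}, however,
\begin{equation}\label{force}
|F|+|\nabla_vF|+d|\nabla_xF|\le Cd^{\sigma-1}.
\end{equation}
This suffices for the next two lemmas, which are proved in Appendix A.

\begin{lemma}\label{flow}
Assume \eqref{reg} and fix a reflection law. For almost every $(y,\xi)$ the trajectory exists for all time and has finitely many collisions in each bounded interval, all transversal. The flow preserves $dy\,d\xi$. Collisions have intensity $dt\,d\nu\,d\xi$: if $t_j$ are their times and $(y_j,\xi_j)$ the arriving states, then for $f\ge0$
\begin{equation}\label{intensity}
\int\sum_jf(t_j,y_j,\xi_j)\,dy\,d\xi=\int_{\R\times\Sigma_+\times\Xi}f\,dt\,d\nu\,d\xi.
\end{equation}
The same formula holds for crossings of a smooth surface inside $\Omega$.
\end{lemma}

\begin{lemma}\label{cont}
Let $\partial\Omega_n\to\partial\Omega$ in $C^1$. Let $F_n$ and $F$ satisfy \eqref{force} in $\Omega_n$ and $\Omega$ with the same constants, and let $F_n\to F$ locally uniformly. Consider a finite arc of a solution of \eqref{ode} in $\Omega$, each end of which is either interior or transversal to the wall. If $y_n\in\bar\Omega_n\times\R^3$ converge to its initial state, then the solutions for $F_n$ starting at $y_n$ converge to this arc. If it ends on the wall, so do they for large $n$, and the times and states of arrival converge. The hypotheses are needed only near the arc.
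\end{lemma}

Consequently whole trajectories converge, as long as the reflection law is continuous at each collision.

We now define the \emph{groove law}. Fix a small $\alpha_*>0$. For $0<\alpha<\alpha_*$, consider the isosceles triangle with base $[0,1]\times\{0\}$ and base angle $\alpha$. A ray enters it at $(w,0)$ in the direction $(\cos\vartheta,\sin\vartheta)$, where $0<\vartheta<\pi$. It is reflected specularly by the two sides, at most twice because the apex is obtuse. It leaves at $(w',0)$ in the direction $(\cos\vartheta',-\sin\vartheta')$. The map
\begin{equation}\label{groove}
(\vartheta,\alpha,w)\mapsto(\vartheta',\alpha,w')
\end{equation}
and its inverse are continuous on open sets of full measure. Being a billiard return map, it preserves $\sin\vartheta\,d\vartheta\,d\alpha\,dw$.

On a smooth wall, let $s$ be arclength and $e_{tg}$ the corresponding unit tangent. Write an arriving momentum as $\tilde v=|\tilde v|(\cos\vartheta\,e_{tg}+\sin\vartheta\,e_n)$. Then \eqref{groove} is a reflection law, with $(\alpha,w)$ uniformly distributed on $\Xi_1=(0,\alpha_*)\times(0,1)$.

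\begin{lemma}\label{mix}
Let $(\alpha,w)$ be uniform on $\Xi_1$.

(i) For each $\vartheta$, the law of $\vartheta'$ has no atoms.

(ii) If $f_1,f_2$ are measurable and $f_1(\vartheta)=f_2(\vartheta')$ for almost every $(\vartheta,\alpha,w)$, then $f_1$ and $f_2$ equal the same constant almost everywhere.
\end{lemma}

\begin{proof}
The angle $\vartheta'$ is one of $\vartheta\pm2\alpha$, $4\alpha-\vartheta$ and $2\pi-4\alpha-\vartheta$. This proves (i). For $\vartheta$ near a given $\vartheta_0\in(0,\pi)$ and small $\alpha$, we have $\vartheta'=\vartheta-2\alpha$ if $|w-\frac14|<\frac18$, and $\vartheta'=\vartheta+2\alpha$ if $|w-\frac34|<\frac18$. So $f_1(\vartheta)=f_2(\vartheta')$ almost everywhere on a square centered at $(\vartheta_0,\vartheta_0)$. Since $(0,\pi)$ is connected, (ii) follows.
\end{proof}

We use this law in two ways. On a wall with \emph{marked arcs}, each of finitely many disjoint arcs carries its own variable in $\Xi_1$ and reflects by \eqref{groove}. The rest of the wall is specular. For \emph{random reflection}, $\Xi=\Xi_1^{\mathbb Z}$, and each collision applies \eqref{groove} to the zeroth coordinate and then shifts the sequence. Successive collisions then use independent pairs $(\alpha,w)$.

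\section{Linear Stability}

The linearized energy is the Hermitian form
$$\cI(u,u')=\la u,u'\ra_\X-\int_\Omega\Lambda\,a(u)\overline{a(u')}\,dx=\la Lu,u'\ra_\X.$$
Here $Lu=u-(0,0,\nabla\times(a_1e_\varphi))$, where $a_1\in\mathcal X$ solves $(-\Delta+r^{-2})a_1=\Lambda a(u)$. Thus $L-1$ is compact, it maps into $\operatorname{dom}J$, and $G=JL$. It follows that the group $e^{tG}$ preserves $\cI$. Set
$$\X_0=\overline{\operatorname{Ran}J}=(\ker J)^\perp,\qquad Z=\X_0\cap\ker G.$$
The space $\X_0$ is invariant and contains every generalized eigenvector with $\lambda\ne0$. The space $Z$ is the null space of $\cI|_{\X_0}$, since $Lu\perp\X_0$ means $JLu=0$.

The following minimization is a version of those in \cite{LS1} and \cite{HZ}.

\begin{lemma}\label{minimization}
A vector $(g,\bE,\bB)$ belongs to $\X_0$ if and only if $\bB=\nabla\times\bA$ for some $\bA\in\mathcal Y$, and
\begin{equation}\label{constraint}
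\cP(g+T\bA)=0,\qquad\nabla\cdot\bE=\sum_\pm\int_{\R^3}|\mu^\pm_e|(g^\pm+\hat v\cdot\bA)\,dv.
\end{equation}
The form $\cI|_{\X_0}$ has exactly $\kappa$ negative directions, and $\dim Z=\dim\ker\cL^0$.
\end{lemma}

The second condition is Gauss's law, because $\int(r\mu^\pm_p+\hat v_\varphi\mu^\pm_e)\,dv=0$.

\begin{proof}
By \eqref{G}, $\ker J$ consists of the vectors $(\phi+k,\nabla\phi,\bB')$ with $\phi\in H^1_0$, $k\in\ker D$, and
$$\la\nabla\times\bA,\bB'\ra=\la T\bA,\phi+k\ra_{\mathcal H}\quad\text{for all }\bA\in\mathcal Y.$$
The right side vanishes when $\bA=\nabla\psi$ with $\psi\in H^1_0$. Indeed $\la D\psi,k\ra=0$, and $\la T\nabla\psi,\phi\ra=0$ by oddness in $\tilde v$. Since the curl has closed range, $\bB'$ exists for every $(\phi,k)$. It is determined up to the orthogonal complement of that range.

Thus $u\in\X_0$ exactly when $\bB=\nabla\times\bA$ and $(g+T\bA,\bE)$ is orthogonal to the closed subspace $\mathcal K=\{(\phi+k,\nabla\phi)\}$ of $\mathcal H\times L^2$. This is \eqref{constraint}. For fixed $\bA$, the least value of $\|g\|^2+\|\bE\|^2$ is the squared norm of the projection of $(T\bA,0)$ onto $\mathcal K$. It equals
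$$\|T\bA\|^2-\operatorname{dist}((T\bA,0),\mathcal K)^2=\mathcal N(\bA).$$
Hence $\la\cL^0a,a\ra=\inf\{\cI(u,u):u\in\X_0,\ a(u)=a\}$.

Split $\X_0$ orthogonally into $\X_1=\{u\in\X_0:a(u)=0\}$ and its complement $\X_2$. The splitting is also $\cI$-orthogonal, and $\cI$ is positive definite on $\X_1$. The map $a:\X_2\to\mathcal X$ is a bijection which carries $\cI$ to the form of $\cL^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}(i)]
Let $\X_u$ be the span of the generalized eigenvectors with $\operatorname{Re}\lambda>0$. For $u\in\X_u$ we have $e^{tG}u\to0$ as $t\to-\infty$, so $\cI$ vanishes on $\X_u$. Also $\X_u\cap Z=\{0\}$. A nonpositive subspace of $\X_0/Z$ has dimension at most $\kappa$.
\end{proof}

\section{Linear Instability}

By a \emph{neutral mode} we mean a vector $u\in(\X_0\cap\operatorname{dom}G)\setminus Z$ with $\cI(u,u)\le0$, such that either $Gu=i\omega u$ for some real $\omega\ne0$, or $Gu\in Z$. In the second case we put $\omega=0$.

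We use Pontryagin's theorem \cite{Po}, \cite{Bo}. It says that a self-adjoint operator in a Pontryagin space with $\kappa$ negative squares has a $\kappa$-dimensional nonpositive invariant subspace, contained in its domain, on which its spectrum lies in the closed upper half-plane.

\begin{proposition}\label{index}
If there is no neutral mode, then $n_u=\kappa$.
\end{proposition}

\begin{proof}
Since $L-1$ is compact, Lemma \ref{minimization} shows that $(\X_0/Z,\cI)$ is a Pontryagin space with $\kappa$ negative squares. The group $e^{tG}$ acts on it by $\cI$-unitary maps, so $iG$ induces a self-adjoint operator. We obtain a nonpositive invariant subspace $\mathbb M$ of dimension $\kappa$ on which the spectrum of $G$ lies in $\{\operatorname{Re}\lambda\ge0\}$.

An imaginary eigenvalue on $\mathbb M$ gives $u\notin Z$ with $\cI(u,u)\le0$ and $Gu=i\omega u+u'$, where $u'\in Z$. Then $u$ is a neutral mode if $\omega=0$, and $u+u'/(i\omega)$ is one otherwise. So all eigenvalues on $\mathbb M$ have positive real part. Passing to the quotient by $Z\subset\ker G$ does not change their multiplicities. Hence $n_u\ge\kappa$.
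\end{proof}

\begin{proof}[Proof of Theorem \ref{every}(ii) and (iii)]
(ii) Now $Z=\{0\}$, so $0$ is not an eigenvalue on $\mathbb M$. Let $\mathbb M_\pm$ be the parts of $\mathbb M$ with spectrum on $\pm i(0,\infty)$. Generalized eigenspaces for $\lambda$ and $\lambda'$ are $\cI$-orthogonal unless $\lambda+\bar\lambda'=0$. Since $G$ is real, both spaces $\X_u\oplus\mathbb M_\pm\oplus\overline{\mathbb M_\pm}$ are nonpositive. Therefore
$$n_u+2\dim\mathbb M_\pm\le\kappa\le n_u+\dim\mathbb M_++\dim\mathbb M_-,$$
and $\kappa-n_u=2\dim\mathbb M_+$. The last assertion holds because nonreal eigenvalues come in conjugate pairs.

(iii) If $\beta=0$, define
$$\mathcal Su=\big(g(x,v_\varphi e_\varphi-\tilde v),\ \tilde\bE-E_\varphi e_\varphi,\ \tilde\bB-B_\varphi e_\varphi\big).$$
In the other case an ion trajectory run backward is an electron trajectory, and we define
$$\mathcal Su=\big(-(g^-,g^+)(x,-v),\ -\bE,\ \bB\big).$$
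In both cases $\mathcal S$ is a unitary involution which preserves $a(u)$ and anticommutes with $J$ and $G$. Write $u=u_e+u_o$ for the even and odd parts. They are $\cI$-orthogonal, and $\cI(u_o,u_o)=\|u_o\|^2$ because $a(u_o)=0$.

Let $Gu=\lambda u$ with $\lambda\ne0$ and $u\ne0$. Then $Gu_e=\lambda u_o$ and $Gu_o=\lambda u_e$. So $u_o\ne0$, and
$$\lambda\|u_o\|^2=\cI(Gu_e,u_o)=-\cI(u_e,Gu_o)=-\bar\lambda\,\cI(u_e,u_e).$$
Thus $\lambda$ is real or imaginary. If it is imaginary, then $\cI(u,u)=2\|u_o\|^2>0$.

Next let $u\in\X_0\setminus Z$ and $Gu\in Z$. The space $Z$ is $\mathcal S$-invariant and $\cI$ vanishes on it, so its elements are even. Hence $Gu_e=0$, $u_e\in Z$, and $\cI(u,u)=\|u_o\|^2>0$. There is thus no neutral mode, and Proposition \ref{index} applies.
\end{proof}

\section{Rough Walls}

We turn to Theorem \ref{main}. Fix $m$ as in \eqref{floor}. Decreasing it if necessary, we assume $m(e)\le(1+e)^{-4}$. In this section and the next we use only the ions, and we drop the superscript $+$.

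Let $N\ge2$ be an integer. An \emph{$N$-datum} on $\Omega_c$ consists of:
\begin{itemize}
\item potentials $U=(\phi^0,A^0_\varphi e_\varphi)$ and a number $\beta$ satisfying \eqref{reg};
\item a real frequency $\omega$, with $\omega=0$ or $1/N\le|\omega|\le N$;
\item a function $h=\hat v\cdot\bH(x)+\psi(x)$, where $H_\varphi,\psi\in H^1_0$ and
\end{itemize}
\begin{equation}\label{datum}
\|\bH\|+\|\nabla\cdot\bH\|+\|\nabla\times\bH\|+\|H_\varphi\|_{H^1}+\|\psi\|_{H^1}\le N,\qquad\|H_\varphi\|=1.
\end{equation}
Unlabeled norms here are those of $L^2(\Omega_c)$. We do not require \eqref{steady}.

Let $m_N=m(e)\mathbf 1_{\{e>N,\ |p|<e\}}$. We call a wall, possibly with marked arcs, \emph{$N$-bad} if it has an $N$-datum such that
\begin{equation}\label{bad}
Q:=\int_\Theta\Big|\int_0^{t_*}\chi(t)e^{i\omega t}h(y_t)\,dt\Big|^2m_N\,dy\,d\xi\le N^2\|\chi'\|^2_{L^1}
\end{equation}
for all $t_*>0$ and all $\chi\in C^1_c(0,t_*)$, subject to $\int\chi=0$ if $\omega=0$. Here $\Theta$ is the set of initial states for which no marked arc is hit twice during $[0,t_*]$. On an unmarked wall this is no restriction.

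\begin{lemma}\label{neutralbad}
If an equilibrium in $\Omega_c$ satisfying \eqref{floor} has a neutral mode, then $c$ is $N$-bad for some $N$.
\end{lemma}

\begin{proof}
Let $u=(g,\bE,\bB)$ be the neutral mode. The vector $Gu$ is nonzero and has nonpositive energy, so $a(Gu)\ne0$. By \eqref{G}, $a(Gu)=-E_\varphi$. Normalize so that $\|E_\varphi\|=1$.

If $\omega\ne0$, take $\bH=\bE$ and $\psi=0$. Then $\nabla\cdot\bH\in L^2$ by \eqref{constraint}, and $(i\omega+D)g=h$.

If $\omega=0$, then $G(Gu)=0$. As in the proof of Lemma \ref{minimization}, the first component of $Gu$ has the form $-Dg+T\bE=\phi+k$, with $\phi\in H^1_0$ and $Dk=0$. Write $\bE=\bH+\nabla\phi_1$ with $\phi_1\in H^1_0$ and $\nabla\cdot\bH=0$, and take $\psi=-\phi$. After replacing $g$ by $g-\phi_1$ we have $Dg=h-k$.

In either case, integration by parts gives
$$\int\chi e^{i\omega t}h\circ\Phi_t\,dt=-\int\chi'e^{i\omega t}g\circ\Phi_t\,dt.$$
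Its norm in $\mathcal H^+$ is at most $\|g\|\,\|\chi'\|_{L^1}$. For large $N$ we have an $N$-datum, $\|g\|\le N$, and $m_N\le|\mu_e|$.
\end{proof}

We shall show that the $N$-bad walls form a closed nowhere dense set. This takes three passages to the limit in \eqref{bad}, all based on the next lemma.

\begin{lemma}\label{compact}
Let $c_n,c\in\mathcal W$ with $c_n\to c$ uniformly. Any sequence of $N$-data on $\Omega_{c_n}$ has a subsequence converging to an $N$-datum on $\Omega_c$ in the following sense: $U_n\to U$ in $C^2_{loc}(\Omega_c)$, $(\beta_n,\omega_n)\to(\beta,\omega)$, and $(\bH_n,\psi_n)\to(\bH,\psi)$ in $L^1(\R^3)$ after extension by zero.
\end{lemma}

\begin{proof}
Interior Schauder estimates give the convergence of $U_n$, and \eqref{reg} passes to the limit. The extensions of $H_{n,\varphi}$ and $\psi_n$ are bounded in $H^1(\R^3)$. Along a subsequence they converge in $L^2$ to $H^1$ functions vanishing outside $\bar\Omega_c$, and these belong to $H^1_0(\Omega_c)$. In particular $\|H_\varphi\|=1$. The fields $\bH_n$ are bounded in $H^1_{loc}(\Omega_c)$ and in $L^2(\R^3)$, so a subsequence converges in $L^1(\R^3)$. The bound in \eqref{datum} survives weak limits.
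\end{proof}

If $\omega=0$, then $\omega_n=0$ for large $n$. So a function $\chi$ allowed in the limit is eventually allowed along the sequence. It remains in each case to prove
\begin{equation}\label{lsc}
Q\le\liminf Q_n.
\end{equation}
We make the following reduction once and for all. By monotone convergence, we may replace $|\cdot|^2$ in \eqref{bad} by $\min(|\cdot|^2,R)$, and $m_N$ by a smaller nonnegative continuous function of $(e,p)$ with compact support. The flows preserve measure, so $Q_n$ and $Q$ are then Lipschitz functions of $(\bH,\psi)\in L^1$, uniformly in $n$. We may therefore take $h_n=h$ to be one bounded continuous function. After this reduction, \emph{the integrand converges whenever the trajectories do}.

\begin{lemma}\label{closed}
The set $\mathcal B_N$ of $N$-bad unmarked walls is closed in $\mathcal W$.
\end{lemma}

\begin{proof}
If $c_n\to c$ in $C^1$, almost every trajectory converges, by Lemmas \ref{flow} and \ref{cont}. Fatou's lemma gives \eqref{lsc}.
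\end{proof}

Next we construct the grooves. Choose smooth functions $\varrho_n$ on $[0,1]$, positive in the interior and vanishing to infinite order at the ends, with $|\varrho_n'|\le2$. We require $\varrho_n(w)=\min(w,1-w)$ at distance more than $1/n$ from $\{0,\frac12,1\}$. Let $\alpha_j$ be $\alpha_*$ times the fractional part of $j\sqrt2$.

Let $\Gamma=\{0\le s\le l\}$ be an arc of a smooth wall, and put $\delta=l/n$. To \emph{groove $\Gamma$ at level $n$}, we move the point
$$s=(j-1+w)\delta,\qquad1\le j\le n,\quad0\le w\le1,$$
outward along $e_n$ by the distance $\delta\varrho_n(w)\tan\alpha_j$. The displacement is smooth and has $C^1$ norm $O(\alpha_*)$, uniformly in $n$ and $\Gamma$. Write $\iota_n(s)=(\alpha_j,w)$. By Weyl's equidistribution theorem, if $s$ has a fixed absolutely continuous law, then $(s,\iota_n(s))$ converges in law to $s$ paired with an independent uniform point of $\Xi_1$.

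\begin{lemma}\label{homog}
Consider a smooth wall with some marked arcs and an unmarked arc $\Gamma$. Suppose that grooving $\Gamma$ at level $n$ gives an $N$-bad wall for every large $n$. Then marking $\Gamma$ instead gives an $N$-bad wall.
\end{lemma}

\begin{proof}
Let $\Omega_n\supset\Omega$ be the grooved domains, and take convergent data by Lemma \ref{compact}. We also write $\Gamma$ for the surface generated by the arc. The forces $F_n$ satisfy \eqref{force} in the smaller domain $\Omega$. So Lemma \ref{cont}, with this fixed domain, applies to all parts of a trajectory that lie outside the new grooves.

Split $Q=Q^0+Q^1$ according to whether $\Gamma$ is hit zero times or once during $[0,t_*]$. Similarly $Q_n\ge Q^0_n+Q^1_n$, where we count outward crossings of $\Gamma$. Almost every trajectory counted in $Q^0$ avoids the closed arc $\Gamma$, and so do the approximating ones. Fatou's lemma gives $Q^0\le\liminf Q^0_n$.

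For the other term, we describe a trajectory by its encounter with $\Gamma$. Let $\pi=(t_1,y_1,\xi)$ record the time, the arriving state, and the current variables of the other marked arcs. Apart from finitely many circles, $\Gamma$ lies inside $\Omega_n$. By \eqref{intensity},
$$Q^1_n=\int f_n(\pi)\,d\pi,\qquad Q^1=\iint f(\pi,\iota)\,d\pi\,d\iota,\qquad d\pi=dt_1\,d\nu\,d\xi.$$
Here $\iota\in\Xi_1$ is the variable of the marked arc $\Gamma$. The functions $f_n$ and $f$ are the integrands of \eqref{bad} on the corresponding trajectories. They are set to zero if the trajectory is not in $\Theta$, or has another such encounter in $[0,t_*]$. After our reduction only bounded momenta occur, so $d\pi$ may be taken finite.

We claim that, for almost every $(\pi,\iota)$,
\begin{equation}\label{claim}
\pi_n\to\pi\ \text{ and }\ \iota_n(s(\pi_n))\to\iota\quad\Longrightarrow\quad\liminf f_n(\pi_n)\ge f(\pi,\iota).
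\end{equation}
We may assume $f(\pi,\iota)>0$. Discarding a null set, we may also assume that all collisions of the limiting trajectory are transversal, avoid the ends of the arcs and the times $0$ and $t_*$, and are points of continuity of the reflection law and its inverse. The parts of the trajectories before the encounter then converge, by Lemma \ref{cont} applied backward in time.

To follow the passage through the groove, rescale space and time by $1/\delta$. Away from its three edges, the groove converges in $C^1$ to the prism over the triangle of Section 4. The rescaled forces satisfy \eqref{force} with constant $C\delta^\sigma\to0$. By Lemma \ref{cont}, the particle returns to $\Gamma$ after a time $O(\delta)$, in a state converging to the one prescribed by \eqref{groove} with variable $\iota$. One more application of Lemma \ref{cont} gives convergence of the remaining parts of the trajectories. For large $n$ they hit the same arcs as the limit, and \eqref{claim} follows.

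Normalize $d\pi$ to be a probability. The pairs $(\pi,\iota_n(s(\pi)))$ converge in law to $d\pi\,d\iota$. By Skorokhod's representation theorem we may realize this as almost sure convergence. Now \eqref{claim} and Fatou's lemma give $Q^1\le\liminf Q^1_n$.
\end{proof}

\begin{proposition}\label{limit}
Suppose that $\mathcal B_N$ has an interior point. Then there are a smooth wall, a number $\alpha_*>0$ and an $N$-datum for which \eqref{bad} holds with random reflection. Here $\Theta$ is the set on which the collisions during $[0,t_*]$ occur at distinct points of $\partial S$.
\end{proposition}

\begin{proof}
Take a smooth wall $c$ in the interior of $\mathcal B_N$. Choose $\alpha_*$ so small that all walls obtained by grooving disjoint arcs of $c$ belong to $\mathcal B_N$. Divide $c$ into $M$ equal arcs and groove them at levels $n_1,\dots,n_M$. Let $n_1\to\infty$ with the other levels fixed, then let $n_2\to\infty$, and so on. After $M$ applications of Lemma \ref{homog}, the wall $c$ with all $M$ arcs marked is $N$-bad.

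Until some arc is hit for the second time, each collision on this wall uses a fresh independent point of $\Xi_1$. Up to that time the trajectory has the same law as under random reflection. So for each $M$ there is an $N$-datum for which \eqref{bad} holds with random reflection, on the set where the collisions lie in distinct arcs.

Let $M\to\infty$ along a subsequence for which the data converge. Almost every trajectory converges, by Lemma \ref{cont}. If the limit has distinct collision points, the approximating collisions lie in distinct arcs for large $M$. Fatou's lemma gives \eqref{lsc}.
\end{proof}

\section{Random Reflection}

We now show that the conclusion of Proposition \ref{limit} is impossible. Suppose that it holds. The wall is smooth, so \eqref{reg} and the boundary Schauder estimates give $U\in C^2(\bar\Omega)$.

In this section $x=(r,z)\in S$. Put $\eta=1/e$ and $\ell=p/e$, and write $\tilde v=eq\,\bt$ with $\bt=(\cos\theta,\sin\theta)$. Then
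$$q=\big((1-\eta\phi^0)^2-\eta^2-(\ell/r-\eta A^0_\varphi)^2\big)^{1/2},$$
and \eqref{ode} becomes
\begin{equation}\label{reduced}
\dot x=\frac{q\,\bt}{1-\eta\phi^0},\qquad\dot\theta=\frac{\bt^\perp\cdot\nabla q+\eta\beta/r}{1-\eta\phi^0}.
\end{equation}
The phase volume is $2\pi e(1-\eta\phi^0)\,dr\,dz\,d\theta\,de\,dp$. Extend $\phi^0$, $A^0_\varphi$ and $1/r$ from $\bar S$ to functions in $C^2_c(\R^2)$. Near $(\eta,\ell)=(0,0)$, the vector field \eqref{reduced} depends continuously on $(\eta,\ell)$ in the $C^1$ norm. At $(0,0)$ it describes straight motion with unit speed. For $\eta=0$ it is even in $\ell$, and its trajectories can be reversed.

A \emph{chord} is a trajectory in $S$ which joins two boundary points $s,s'$ and is transversal to $\partial S$ at both. We denote its duration by $\tau$, and the set of all such pairs $(s,s')$ by $\mathcal V_{\eta,\ell}$.

\begin{lemma}\label{chords}
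There is $\eta_0\in(0,1/N)$ such that the following hold for $0\le\eta<\eta_0$ and $|\ell|<\eta_0$.

(i) Flight times are bounded. The two ends of a chord are distinct and determine it. The set $\mathcal V_{\eta,\ell}$ is open, and $\nu$ has a positive continuous density on it. Compact subsets of $\mathcal V_{\eta,\ell}$ persist for nearby parameters, and their chords vary continuously.

(ii) Every $s\in\partial S$ is the initial point of a chord. If $b$ is measurable and $b(s)=b(s')$ almost everywhere on $\mathcal V_{\eta,\ell}$, then $b$ is constant almost everywhere.

(iii) If $\omega\ne0$, some chord has $e^{2i\omega\tau}\ne1$.
\end{lemma}

\begin{proof}
Let $R=2\operatorname{diam}S+1$. For small parameters, $\dot x(t)-\bt(0)$ and its derivative in $\theta(0)$ are uniformly small on $[0,R]$. So for fixed $x(0)$, the map $t\,\bt(0)\mapsto x(t)-x(0)$ differs from the identity on the disk of radius $R$ by a map with Lipschitz constant at most $\frac12$. It is injective, it is a $C^1$ diffeomorphism off the origin, and its image contains the disk of radius $R/2$. Hence all trajectories leave $S$ before time $R$. Also, distinct $s,s'$ are joined by exactly one trajectory of the extended system of duration at most $R$, and its initial angle $\theta(s,s')$ is $C^1$. It is transversal at $s'$ exactly when $\partial_{s'}\theta\ne0$. Since $d\nu$ is proportional to $q|\bt\cdot e_n|\,ds\,d\theta$, (i) follows.

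By Sard's theorem for $s'\mapsto\theta(s,s')$, almost every inward direction at $s$ starts a chord. So $\mathcal V_{\eta,\ell}$ contains a rectangle whose first factor is a neighborhood of $s$. By Fubini's theorem, $b$ is constant almost everywhere on that neighborhood. Since $\partial S$ is connected, (ii) follows.

Near a point of positive curvature of $\partial S$ there are arbitrarily short straight chords. One of them satisfies (iii), and it persists for small parameters.
\end{proof}

From now on we restrict to the invariant region $0<\eta<\eta_0$, $|\ell|<\eta_0$. At each collision, only finitely many outgoing directions lead to an earlier collision point. By Lemma \ref{mix}(i) these have probability zero. Thus \emph{the set $\Theta$ in Proposition \ref{limit} has full measure in this region}.

Call a function $f(x,\theta)\in L^2$ \emph{exact} for $(\eta,\ell)$ if there is a measurable function $b$ on $\partial S$ such that, for almost every chord,
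\begin{equation}\label{exact}
b(s)-e^{i\omega\tau}b(s')=\int_0^\tau e^{i\omega t}f(x(t),\theta(t))\,dt.
\end{equation}
Exact functions form a vector space. If $\omega\ne0$, put $h_0=h$. If $\omega=0$, let $h_0$ be $h$ minus its mean on each level set of $(e,p)$.

The next proof uses a martingale decomposition, in the manner of Gordin \cite{Go}.

\begin{lemma}\label{martingale}
The function $h_0$ is exact for almost every $(\eta,\ell)$.
\end{lemma}

\begin{proof}
We use the finite invariant measure $d\mathbb P=m(e)\,dy\,d\xi$, and we include the factor $m(e)$ in $\nu$. The successive chords $\zeta_0,\zeta_1,\dots$ form a Markov chain with stationary measure $\nu$. Lemma \ref{mix}(ii) has the following consequence. If $f^+(\zeta_0)=f^-(\zeta_1)$ almost surely, then there is a function $b$ on $\partial S$, depending on $(e,p)$, such that
\begin{equation}\label{trace}
f^-(\zeta)=b(s),\qquad f^+(\zeta)=b(s')\qquad\text{for almost every }\zeta=(s,s').
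\end{equation}
When $f^+=f^-$, Lemma \ref{chords}(ii) shows that $b$ is constant. So the chain is ergodic on each level set of $(e,p)$, and the time averages of $h$ converge to its mean on that set.

For $0<\epsilon<1$, put $\lambda=\epsilon-i\omega$ and
$$Y_\epsilon=\int_0^\infty e^{-\lambda t}h_0(y_t)\,dt.$$
By approximation, \eqref{bad} extends to integrable functions $\chi$ of bounded variation on $\R$ supported in $[0,\infty)$. The total variation replaces $\|\chi'\|_{L^1}$. If $\omega\ne0$, take $\chi=e^{-\epsilon t}$ for $t>0$. If $\omega=0$, take $\chi=e^{-\epsilon t}-(\epsilon'/\epsilon)e^{-\epsilon't}$, which has integral zero, and let $\epsilon'\to0$ using the mean ergodic theorem. In both cases
\begin{equation}\label{Ybound}
\|Y_\epsilon\|_{L^2(\mathbb P)}\le2N.
\end{equation}

Let $f^-_\epsilon(\zeta)$ be the expected value of $Y_\epsilon$ for a particle at the beginning of the chord $\zeta$. Let $f^+_\epsilon(\zeta)$ be the same for a particle at its end, just before reflection. Then
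\begin{equation}\label{transport}
f^-_\epsilon(\zeta)-e^{-\lambda\tau}f^+_\epsilon(\zeta)=\int_0^\tau e^{-\lambda t}h_0\,dt.
\end{equation}
Let $t_j$ be the collision times. Let $Y_{\epsilon,j}$ be the conditional expectation of $Y_\epsilon$ given the initial state $y$ and the first $j$ reflections. We have
\begin{align*}
Y_{\epsilon,0}&=\int_0^{t_1}e^{-\lambda t}h_0(y_t)\,dt+e^{-\lambda t_1}f^+_\epsilon(\zeta_0),\\
Y_{\epsilon,j}-Y_{\epsilon,j-1}&=e^{-\lambda t_j}\big(f^-_\epsilon(\zeta_j)-f^+_\epsilon(\zeta_{j-1})\big).
\end{align*}
Under $\mathbb P$, the time $t_1$ is bounded and $\zeta_0$ has law $\tau\,d\nu$. So the first identity, \eqref{Ybound} and \eqref{transport} show that $f^\pm_\epsilon$ are bounded in $L^2(\tau\,d\nu)$. The martingale differences are orthogonal. Summing their squares by \eqref{intensity}, we get
\begin{equation}\label{jump}
\frac1{2\epsilon}\iint|f^-_\epsilon(\zeta_1)-f^+_\epsilon(\zeta_0)|^2\,d\nu(\zeta_0)\,d\xi\le4N^2.
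\end{equation}

Take weak limits $f^\pm$ along a sequence $\epsilon\to0$. By Mazur's lemma, convex combinations of its tails converge almost everywhere. Then \eqref{jump} gives $f^-(\zeta_1)=f^+(\zeta_0)$ almost surely. Now \eqref{trace} and the limit of \eqref{transport} give \eqref{exact}.
\end{proof}

We want to let the energy tend to infinity. There is no bound on $b$ in this limit, since $m$ may decay arbitrarily fast. The next lemma shows that none is needed.

\begin{lemma}\label{exactclosed}
Let $(\eta_n,\ell_n)\to(0,\ell)$ with $|\ell|<\eta_0$, and let $f_n\to f$ in $L^2$. If $f_n$ is exact for $(\eta_n,\ell_n)$, then $f$ is exact for $(0,\ell)$.
\end{lemma}

\begin{proof}
Let $I_n$ and $I$ be the right sides of \eqref{exact}. The $L^1(\nu)$ norm of a chord integral is bounded by a constant times the $L^1$ norm of its integrand. Approximating $f$ by continuous functions and using Lemma \ref{chords}(i), we get $I_n\to I$ in $L^1_{loc}(\mathcal V_{0,\ell})$. Along a subsequence, therefore,
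\begin{equation}\label{bn}
b_n(s)-e^{i\omega\tau_n}b_n(s')\to I(s,s')\quad\text{almost everywhere on }\mathcal V_{0,\ell}.
\end{equation}
Choose $s_0$ such that this holds for almost every chord starting at $s_0$. If $\omega=0$, subtract constants so that $b_n(s_0)=0$.

Suppose that $b_n(s_0)$ converges along a subsequence. By \eqref{bn}, the set where $b_n$ converges has positive measure, and its indicator function agrees at the two ends of almost every chord. By Lemma \ref{chords}(ii) it has full measure. The limit $b$ satisfies \eqref{exact}.

Otherwise $\omega\ne0$ and $|b_n(s_0)|\to\infty$. The same argument applied to $b_n/b_n(s_0)$ gives a nonzero $b$ with $b(s)=e^{i\omega\tau}b(s')$. Its modulus is constant. Reversing the chord gives $e^{2i\omega\tau}=1$ almost everywhere, and hence everywhere. This contradicts Lemma \ref{chords}(iii).
\end{proof}

\begin{lemma}\label{fourier}
If a function $f(x)\in L^2(S)$ is exact for $(0,0)$, then it is constant.
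\end{lemma}

\begin{proof}
The right side of \eqref{exact} is integrable on compact rectangles in $\mathcal V_{0,0}$. Fixing $s'$ in finitely many such rectangles shows that $b\in L^1(\partial S)$.

Let $\bk\in\R^2$ satisfy $\bk\cdot\bt=\omega$. Multiply \eqref{exact} by $e^{i\bk\cdot x(0)}$ and integrate over all chords of direction $\bt$. This gives
\begin{equation}\label{slice}
\int_Sfe^{i\bk\cdot x}dx=-\int_{\partial S}(\bt\cdot e_n)\,b\,e^{i\bk\cdot x}ds
\end{equation}
for almost every $\bt$, and then for every $\bt$ by continuity.

If $|\bk|>|\omega|$, two unit vectors $\bt$ satisfy $\bk\cdot\bt=\omega$, and their difference is a nonzero multiple of $\bk^\perp$. Subtracting the two identities gives $\int_{\partial S}b\,\partial_s(e^{i\bk\cdot x})\,ds=0$. By analyticity this holds for all $\bk$. Thus the distribution $\partial_sb$ vanishes, and $b$ is constant. By the divergence theorem, \eqref{slice} now reads $\int_S(f+i\omega b)e^{i\bk\cdot x}dx=0$ for $|\bk|>|\omega|$. By analyticity again, $f=-i\omega b$.
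\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mathcal B_N$ has an interior point, so that we are in the situation of this section. As $\eta\to0$, the function $h$ converges in $L^2$ to
$$h_\ell=\sqrt{1-\ell^2/r^2}\;\bt\cdot\tilde\bH+\ell H_\varphi/r+\psi,$$
and its means on the level sets converge too. By Fubini's theorem and Lemmas \ref{martingale} and \ref{exactclosed}, for almost every $\ell$ the function $h_\ell$ is exact for $(0,\ell)$ after subtraction of a constant. The constant is zero if $\omega\ne0$, and is the mean of $h_\ell$ if $\omega=0$.

The parameters $(0,\ell)$ and $(0,-\ell)$ have the same chords, and $(h_\ell-h_{-\ell})/(2\ell)=H_\varphi/r$. So $H_\varphi/r$, minus a constant independent of $\ell$, is exact for almost every $(0,\ell)$. By Lemma \ref{exactclosed} it is exact for $(0,0)$, and by Lemma \ref{fourier} it is constant. Since $H_\varphi\in H^1_0$, we get $H_\varphi=0$. This contradicts \eqref{datum}.

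Together with Lemma \ref{closed}, this shows that each $\mathcal B_N$ is closed and nowhere dense. By Baire's theorem, $\mathcal G=\mathcal W\setminus\bigcup_N\mathcal B_N$ is a dense $G_\delta$ set, and it depends only on $m$. For $c\in\mathcal G$ there is no neutral mode, by Lemma \ref{neutralbad}. Proposition \ref{index} gives $n_u=\kappa$.
\end{proof}

\section{Smooth Walls}

\begin{lemma}\label{semi}
Fix $\mu^\pm$. Consider equilibria with $c_n\to c$ in $\mathcal W$, $\beta_n\to\beta$, and $U_n\to U$ uniformly. Then $\kappa$ and $n_u$ are lower semicontinuous along this sequence.
\end{lemma}

\begin{proof}
The bounds \eqref{reg} hold uniformly in $n$. Identify $g^\pm$ with $|\mu_e^\pm|^{1/2}g^\pm$ and extend everything by zero, so that all state spaces lie in one Hilbert space. By \eqref{decay}, the coefficients of $T_n$ and $\Lambda_n$ converge. By Lemma \ref{cont} and density, $f_n\to f$ implies $f_n\circ\Phi^n_t\to f\circ\Phi_t$ in $L^2$. This has two consequences:
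\begin{gather}
g_n\rightharpoonup g,\quad D_ng_n\rightharpoonup g'\quad\Longrightarrow\quad Dg=g',\label{graph}\\
f_n\to f\quad\Longrightarrow\quad\limsup\|\cP_nf_n\|\le\|\cP f\|.\label{usc}
\end{gather}
For the first, pass to the limit in $g_n\circ\Phi^n_t-g_n=\int_0^t(D_ng_n)\circ\Phi^n_s\,ds$. For the second, use $\|\cP_nf_n\|\le\|t^{-1}\int_0^tf_n\circ\Phi^n_s\,ds\|$, and let first $n$ and then $t$ tend to infinity.

Choose a $\kappa$-dimensional space of fields in $C_c^\infty(\Omega_c)$ on which $\mathcal M<0$, and let $\bA_n\to\bA$ in this space. The minimizers $\phi_n$ in \eqref{M} are bounded in $H^1$. Along subsequences they converge in $L^2$ to elements of $H^1_0(\Omega_c)$. By \eqref{usc}, $\limsup\mathcal M_n(\bA_n)\le\mathcal M(\bA)$. So $\mathcal M_n<0$ on this space for large $n$. This proves the assertion for $\kappa$.

If $u_n\rightharpoonup u$, then $a(u_n)\to a(u)$ in $L^2$, by Rellich's theorem and the variational definition of $a$. If also $G_nu_n\rightharpoonup u'$, then $Gu=u'$, by \eqref{graph} and the description of $\mathcal Y$ through extension by zero.

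Take a contour in the right half-plane that surrounds the growing eigenvalues of $G$. We claim that the resolvents of $G_n$ are uniformly bounded on it for large $n$. Otherwise there are $\lambda_n\to\lambda$ on the contour and unit vectors $u_n$ with $(\lambda_n-G_n)u_n\to0$. Every weak limit lies in $\ker(\lambda-G)=\{0\}$, so $a(u_n)\to0$. Hence $(\lambda_n-J_n)u_n\to0$, which is impossible because $J_n$ is skew-adjoint. It follows that the resolvents converge weakly on the contour, and so do the Riesz projections. Rank is lower semicontinuous under weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Write \eqref{steady} as $U=(-\Delta_c)^{-1}\mathcal F(U)$ in a space of continuous functions on a large ball. Here $(-\Delta_c)^{-1}$ solves the Dirichlet problem in $\Omega_c$ and extends by zero. By \eqref{decay}, $\mathcal F$ is $C^1$. The operator $(-\Delta_c)^{-1}$ is compact. It is also norm continuous in $c$: the difference of two solutions is harmonic in the common domain, and it is small elsewhere by the uniform boundary H\"older estimate. Nondegeneracy, the Fredholm alternative and the implicit function theorem give the family $U_c$.

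Shrink $\mathcal O$ so that $\kappa(c)\ge\kappa(c_0)$ and $\Lambda$ is uniformly bounded. Then $\kappa$ is bounded on $\mathcal O$, by comparison with $-\Delta-\sup|\Lambda|$ on a ball. In any nonempty open subset of $\mathcal O$, choose a point where $n_u+\kappa$ is largest. By Lemma \ref{semi}, both $n_u$ and $\kappa$ are constant near this point. They are equal there because $\mathcal G$ is dense.
\end{proof}

\section{Example: Unstable Equilibria}

Since $\mathcal N\ge0$ and $\Lambda$ does not depend on $\beta$, an equilibrium with $-\Delta+r^{-2}-\Lambda\ge0$ is stable for every toroidal field. The opposite behavior also occurs.

\begin{proposition}
Let $c\in\mathcal W$ be arbitrary. Let $\mu$ satisfy \eqref{decay}, be even in $p$, and satisfy $p\mu_p>0$ for $p\ne0$. For instance, take $\mu=\exp(-e)(2-\exp(-p^2))$. If $K$ is large, the equilibrium $\mu^\pm=K\mu$, $U=0$ has a growing mode with real $\lambda$ for every $\beta\in\R$.
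\end{proposition}

\begin{proof}
Theorem \ref{every}(iii) applies. Under the second involution in its proof, $T\bA$ is even and $\phi$ is odd. So the minimum in \eqref{M} is attained at $\phi=0$, and
$$\la\cL^0a,a\ra\le\|\nabla\times(ae_\varphi)\|^2+K\Big(2\|\cP^+_\beta(\hat v_\varphi a)\|^2-\int_\Omega\Lambda|a|^2dx\Big).$$
The bracket is computed with $K=1$, and $\Lambda>0$. By compactness of $[-\infty,\infty]$, it suffices to find, for each $\beta_0$ in this interval, a function $a$ for which the bracket has negative upper limit as $\beta\to\beta_0$. Fix a nonzero $\psi\in C_c^\infty(S)$.

If $\beta_0$ is finite, take $a=\psi e^{ikz}$. On almost every trajectory, $\dot z\ne0$ for almost every $t$. By the Riemann-Lebesgue lemma and dominated convergence, $\int_0^1(\hat v_\varphi a)\circ\Phi_t\,dt\to0$ in $\mathcal H^+$ as $k\to\infty$. Hence $\cP^+_{\beta_0}(\hat v_\varphi a)\to0$. Fix a large $k$ and apply \eqref{usc}.

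If $\beta_0=\pm\infty$, take $a=\partial_z\psi$. The coordinates $r_*=r\exp(-v_z/\beta)$ and $z_*=z+rv_r/\beta$ satisfy
$$D^+r_*=0,\qquad\beta D^+z_*=(v_r^2+v_\varphi^2)/e.$$
For $\chi_0\in C_c^\infty(1,\infty)$, put $\chi(e,p,r)=2\chi_0(e)(p/r)/(e^2-1+p^2/r^2)$ and
$$f_\beta=\beta\,\chi(e,p,r_*)\psi(r_*,z_*)-\frac1{2\beta}\chi(e,p,r)\,a\,rv_rv_z.$$
For large $|\beta|$ this function vanishes near the wall. As $|\beta|\to\infty$,
$$D^+f_\beta\to\frac{\chi a}e\Big(v_r^2+v_\varphi^2-\frac{v_r^2-v_z^2}2\Big)=\chi_0(e)\hat v_\varphi a\quad\text{in }\mathcal H^+.$$
Since $\cP^+_\beta D^+f_\beta=0$, we get $\limsup\|\cP^+_\beta(\hat v_\varphi a)\|\le\|(1-\chi_0)\hat v_\varphi a\|$. The right side can be made arbitrarily small.
\end{proof}

\section{Appendix A}

We prove Lemmas \ref{flow} and \ref{cont}, beginning with the motion near a point $(x_0,v_0)\in\Sigma_-$. Points of $\Sigma_+$ are treated in the same way with time reversed.

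Near $x_0$ the domain lies above a $C^1$ graph. The height $\mathfrak h$ above this graph is comparable to $d$, and $\hat v\cdot\nabla\mathfrak h$ has a positive lower bound near $(x_0,v_0)$. Along any curve in this neighborhood with $\dot x=\hat v$, \eqref{force} therefore gives
\begin{equation}\label{impulse}
\int|F|\,dt\le C(\max\mathfrak h)^\sigma.
\end{equation}
By a continuity argument, a solution starting close to $(x_0,v_0)$ stays in the neighborhood for a fixed forward time. Backward, it reaches the wall in time $O(\mathfrak h)$, with a change of momentum $O(\mathfrak h^\sigma)$.

Exactly one solution starts at $(x_0,v_0)$ itself. To see this, consider the map
$$v(\cdot)\mapsto v_0+\int_0^tF(x,v)\,dt',\qquad x(t)=x_0+\int_0^t\hat v\,dt',$$
on a small ball about $v_0$ in $C([0,t_0])$. For two inputs, $|x_1(t)-x_2(t)|\le t\|v_1-v_2\|_\infty$, and $d$ is comparable to $t$ on the segment between these points. By \eqref{force}, the map has Lipschitz constant at most $Ct_0^\sigma$. For small $t_0$ it is a contraction of the ball into itself. All these constants are uniform for walls that are close in $C^1$.

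\begin{proof}[Proof of Lemma \ref{cont}]
If the arc starts on the wall, \eqref{impulse} makes the approximating solutions equicontinuous on a fixed initial interval. Every limit solves \eqref{ode} with the given initial state, so it coincides with the arc. In the interior we use the usual continuous dependence for ordinary differential equations. If the arc ends on the wall, we follow it until it is very close to its end, and then apply the estimates following \eqref{impulse}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flow}]
Restrict to a region of bounded energy, which has finite volume. The vector field $(\hat v,F)$ is $C^1$ and divergence free in the interior, so its local flow preserves volume. Since the volume is finite, the maximal solutions defined on a half-line fill a null set. Those defined on all of $\R$ need no reflection. We call the remaining ones \emph{flights}.

On the union of the flights, invariance shows that the volume has the form $dt\,d\hat\nu$. Here $t$ is the time since the start of the flight, and $\hat\nu$ is a measure on the set of flights. During its first $t$ units of time a flight stays in $\{d\le t\}$, which has volume at most $Ct$. Hence $\hat\nu$ is finite. Since $F\in L^1$, almost every flight has $\int|F|\,dt<\infty$, and so has limiting states at both ends.

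A flight that starts tangentially satisfies $d(x(t))=o(t)$. Repeating the volume comparison with $\{d\le\epsilon t\}$ and letting $t\to0$, we see that such flights have measure at most $C\epsilon$ for every $\epsilon>0$. The same holds at the other end. Thus almost every flight runs from $\Sigma_-$ to $\Sigma_+$. Let $\nu_-$ and $\nu_+$ be the images of $\hat\nu$ under the two endpoint maps. For $f\in C^1_c(\R^6)$, with the energy bound large enough, integration along trajectories and the divergence theorem give
$$\int f\,d\nu_+-\int f\,d\nu_-=\int(\hat v\cdot\nabla_xf+F\cdot\nabla_vf)\,dy=\int_{\partial\Omega\times\R^3}f\,\hat v\cdot e_n\,dS_x\,dv.$$
Therefore $\nu_\pm=\nu|_{\Sigma_\pm}$.

By the uniqueness proved above, a flight is determined by either end. So the map from its initial to its final state is invertible and preserves $\nu$. Composing it with the reflection law gives an invertible map which preserves the finite measure $d\nu\,d\xi$. As in \cite{NS1}, Poincar\'e recurrence shows that the sum of the successive flight times is infinite almost everywhere, in both time directions. The reflected flow is thus the suspension of this map under the flight time. It preserves $dt\,d\nu\,d\xi=dy\,d\xi$ and satisfies \eqref{intensity}. For an interior surface, the formula follows from invariance and the change of variables in a flow box.
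\end{proof}

\end{document}
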